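\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{enumerate}

\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title[Multilevel Local Time Stepping]{Sharp Local Time Step Bounds and Convergence of Explicit Multilevel Local Time Stepping for Linear Wave Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a fully explicit, energy conserving leapfrog method with \emph{any number} of time step levels is stable under a \emph{purely local} time step condition. The method is obtained from the multilevel scheme of Diaz and Grote by doubling one weight in the outermost layer of each level. Every element has to satisfy only its own leapfrog condition, with a loss of a factor $\sqrt2$ in that layer, and neither constant can be improved. The conditions are computed on small weighted submeshes and apply to interior penalty and mass-lumped discretizations of acoustic, elastic, and electromagnetic waves. Strictly below the stability limit, the method converges with order two in $L^2$ and in the energy norm, and with any even order in $L^2$ after defect correction. The constants do not depend on the mesh or on the number of levels.
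\end{abstract}

\maketitle

\section{Introduction}
Meshes for wave problems are refined near corners, thin layers, and material interfaces, and their element sizes can span several orders of magnitude. The leapfrog scheme is explicit and conserves energy, but its time step is dictated by the worst element. Local time stepping aims to remove this restriction by letting every element take a step that fits its own size.

One approach couples subdomains through interface unknowns \cite{CFJ,CI}. It conserves energy, but requires linear systems to be solved on the interfaces. Space-time discontinuous Galerkin methods on causal meshes \cite{FR,MR} also allow local steps, but they are dissipative and solve local systems. The method of Diaz and Grote \cite{DG09} is both fully explicit and conservative. It has a version with many levels \cite{DG15}, which is the one needed on graded meshes and which is used in large seismic computations \cite{RGPS}.

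However, the conserved energy of that method need not be positive, and instabilities occur at certain time steps below the expected limit. Convergence for two levels was proved in \cite{GMeS} under a condition that still depends on the fine mesh. Grote, Michel, and Sauter \cite{GMS21} removed this dependence by using damped Chebyshev polynomials, and Carle and Hochbruck developed a related theory for ordinary differential equations and discontinuous Galerkin methods \cite{CH22,CH24}. In \cite{GMS24}, source terms are treated, and a weight that rises gradually from $0$ to $1$ across the interface is used to avoid a loss of accuracy in the energy norm.

All these theorems concern two levels, and they give up a fixed fraction of the stability range. If they are applied recursively, this loss is incurred again on every level. To the best of our knowledge, it has remained open whether a fully explicit and conservative multilevel method can be stable and convergent under local conditions that do not deteriorate with the number of levels.

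In this paper we show that it can. Our starting point is the weighted mesh decomposition of Geevers and van der Vegt \cite{GV}, which extends the element eigenvalue bound of \cite{IT}. They split the mass and stiffness matrices over small weighted submeshes and take the maximum of the local eigenvalues, which gives one global time step. If the maximum is not taken, the same splitting bounds the stiffness operator by a \emph{diagonal operator} with entries $\Lambda_e$. We prove that a bound of this kind reproduces itself from one level to the next without loss, provided that the substep weight is doubled on the elements that touch a coarser level. The resulting condition on the local step $\tau_e$ is
\[
\tau_e^2\Lambda_e\le 2 \quad\text{on those elements},\qquad \tau_e^2\Lambda_e\le4\quad\text{on all others}.
\]
Stability then needs no damping. Even for two levels this improves on the results above, since the coarse elements keep the full leapfrog constant $4$. With an arbitrarily small margin in the condition, we also obtain error estimates that are uniform in the number of levels.

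Section \ref{sec:not} fixes the notation, Section \ref{sec:model} describes the semidiscrete problem, and Section \ref{sec:method} defines the method and determines its cost. The local time step bounds are proved in Section \ref{sec:stab} and the error estimates in Section \ref{sec:err}. Section \ref{sec:sharp} shows that the bounds are sharp, and Section \ref{sec:concl} summarizes the results.

\section{Some operator notation}
\label{sec:not}
Let $V$ be a finite-dimensional real space with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, given as an orthogonal sum $V=\bigoplus_{e\in\T}V_e$. We call the members of $\T$ elements. The orthogonal projection onto $V_e$ is $P_e$, and $P_{\mathcal S}:=\sum_{e\in\mathcal S}P_e$ for $\mathcal S\subset\T$. An operator $B$ is \emph{supported} on $\mathcal S$ if $B=P_{\mathcal S}BP_{\mathcal S}$. A function $D:\T\to\mathbb R$ is identified with the operator $\sum_eD(e)P_e$, and such operators are called \emph{diagonal}.

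Adjoints are denoted by $B^*$. For self-adjoint operators, $B\le B'$ means that $(Bv,v)\le(B'v,v)$ for all $v\in V$, and a scalar stands for that multiple of the identity $I$.

For a time step $\tau>0$ we put $t_n:=n\tau$ and
\[
\partial^2v^n:=\tau^{-2}(v^{n+1}-2v^n+v^{n-1}).
\]
A function of time is identified with the sequence of its values at the $t_n$. We write $|z|_m$ for the supremum of $\|z^{(j)}(t)\|$ over $0\le j\le m$ and over the interval on which $z$ is defined.

\section{A semidiscrete wave equation}
\label{sec:model}
We consider
\begin{equation}
u''+Au=f,\qquad A=A^*\ge0,
\label{eq:model}
\end{equation}
and write $|v|_A^2:=(Av,v)$. The operator $A$ may have a kernel. Two distinct elements are \emph{neighbors} if $P_eAP_{e'}\neq0$, and $\dist$ is the distance in the resulting graph. Computing $P_eAv$ is called an \emph{evaluation of $A$ on $e$}.

\begin{exm}
\label{ex:dg}
Let $\partial_t^2U+\mathcal LU=F$ with $\mathcal LU=-\rho^{-1}\nabla\cdot C:\nabla U$. This includes the acoustic and elastic wave equations and Maxwell's equations. In the symmetric interior penalty discontinuous Galerkin (SIPDG) method, $V_e$ is the local space of a mesh element, $(\cdot,\cdot)$ is the $\rho$-weighted $L^2$ product, $(Av,w)$ is the SIPDG form, and $f=\Pi F$, where $\Pi$ is the orthogonal projection onto $V$. Neighbors share a face. Elementwise penalty terms that ensure $A\ge0$ are given in \cite[Section 5]{GV}.
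\end{exm}

\begin{exm}
\label{ex:ml}
For mass-lumped continuous finite elements with positive quadrature weights, $\T$ is the set of nodes and $(\cdot,\cdot)$ is the lumped inner product. Neighbors lie in a common mesh cell.
\end{exm}

We now turn to the time discretization of (\ref{eq:model}).

\section{A multilevel local time-stepping method}
\label{sec:method}
We first introduce the levels and weights, then state the scheme, and finally count its operations.

\subsection{Levels and weights}
A \emph{level function} is a map $k:\T\to\{0,\dots,L\}$ such that
\begin{equation}
|k(e)-k(e')|\le1\qquad\text{for all neighbors }e,e'.
\label{eq:lip}
\end{equation}
Level $l$ has the time step $\tau_l:=2^{-l}\tau$. We put $\T_l:=\{e: k(e)\ge l\}$ and $P_l:=P_{\T_l}$. An element is a \emph{border element} if it has a neighbor of lower level. Let $\sigma_e:=2$ for border elements and $\sigma_e:=1$ otherwise.

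Fix $\gamma\in(0,4]$, and set
\[
\delta:=4-\gamma,\qquad \gamma_l:=\gamma+2^{-l}\delta .
\]
For $l=1,\dots,L$, define the diagonal operators
\begin{equation}
W_l(e):=\frac{\tau_l^2}{\gamma_l}\times
\begin{cases}
0 & k(e)<l,\\
\sigma_e & k(e)=l,\\
1 & k(e)>l.
\end{cases}
\label{eq:W}
\end{equation}

\subsection{The scheme}
Starting from $Y_L:=0$, define
\begin{equation}
Y_{l-1}:=Y_l+(I-Y_lA)W_l(I-AY_l),\qquad l=L,\dots,1,
\label{eq:Y}
\end{equation}
and put $\Psi_l:=I-AY_l$ and $A_l:=A-AY_lA$.

\begin{lem}
\label{lem:rec}
Each $Y_l$ is self-adjoint, positive semidefinite, and supported on $\T_{l+1}$. Moreover, $A_l=\Psi_lA=A\Psi_l^*\le A$ and
\begin{equation}
\Psi_{l-1}=(I-A_lW_l)\Psi_l,\qquad A_{l-1}=A_l-A_lW_lA_l .
\label{eq:rec}
\end{equation}
\end{lem}

\begin{proof}
Suppose that the first statement holds for $l$. Then $Y_{l-1}=Y_l+\Psi_l^*W_l\Psi_l$, and the ranges of $Y_l$ and $(I-Y_lA)W_l$ lie in that of $P_l$. Hence it holds for $l-1$. The formulas for $A_l$ follow from the definitions. Finally, $\Psi_{l-1}=\Psi_l-A\Psi_l^*W_l\Psi_l=(I-A_lW_l)\Psi_l$, and multiplication by $A$ on the right gives the second identity in (\ref{eq:rec}).
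\end{proof}

Write $Y:=Y_0$ and $\Psi:=\Psi_0$. Given $u^0$ and $u^1$, the method is
\begin{equation}
\tilde u^n:=u^n+Y(f^n-Au^n),\qquad \partial^2u^n=f^n-A\tilde u^n .
\label{eq:scheme}
\end{equation}
Equivalently,
\begin{equation}
\partial^2u^n+A_0u^n=\Psi f^n .
\label{eq:scheme2}
\end{equation}
Both $u^n$ and $\tilde u^n$ approximate $u(t_n)$. We will see that $\tilde u^n$ is the one to use in the energy norm.

\begin{rem}
To recognize (\ref{eq:rec}) as local time stepping, take two leapfrog steps of size $\tau_l$ for $\xi''=r-A_lP_l\xi$ with $\xi(0)=\xi'(0)=0$. They give $\xi^1=\frac12\tau_l^2r$ and
\[
\xi^2=\tfrac12\tau_{l-1}^2\big(I-\tfrac14\tau_l^2A_lP_l\big)r .
\]
The choice $W_l=\frac14\tau_l^2P_l$ therefore gives the recursion of \cite{DG15} with ratio two. For $\gamma=4$, the only change in (\ref{eq:W}) is the factor $\sigma_e$. Taking $\gamma<4$ adds a stabilization in the spirit of \cite{GMS21}, whose strength decays geometrically with the level.
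\end{rem}

\subsection{Implementation and cost}
None of the operators $Y_l$ and $A_l$ is assembled. By (\ref{eq:Y}), the following procedure $\mathtt Y(l,r)$ returns $Y_{l-1}r$, where $\mathtt Y(L+1,r):=0$:
\begin{enumerate}[1.]
\item $y:=\mathtt Y(l+1,r)$;
\item $s:=W_l(r-Ay)$;
\item return $y+s-\mathtt Y(l+1,As)$.
\end{enumerate}
It reads and writes values on $\T_l$ only. A time step consists of computing $r=f^n-Au^n$, $y=\mathtt Y(1,r)$, and $\partial^2u^n=r-Ay$.

\begin{lem}
\label{lem:cost}
One time step needs at most $2^{k(e)}$ evaluations of $A$ on $e$ if $e$ has no neighbor of higher level, and at most $2^{k(e)+1}$ otherwise. The remaining work consists of $O(2^{k(e)})$ vector updates on each element $e$.
\end{lem}

\begin{proof}
There are $2^{l-1}$ calls with first argument $l$. In such a call, $Ay$ vanishes outside $\T_{l+1}$ and its neighbors, and $As$ is needed only on $\T_{l+1}$. Outside the procedure, $A$ is evaluated once everywhere, and once more on $\T_1$ and its neighbors. An element of level $k\ge1$ thus receives $2+2\sum_{l=1}^{k-1}2^{l-1}=2^k$ evaluations, and $2^{k-1}$ more if it has a neighbor of higher level. An element of level $0$ receives one or two. Finally, $e$ takes part in fewer than $2^{k(e)}$ calls.
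\end{proof}

So the cost is essentially that of advancing each element with its own time step. It remains to decide how large these steps may be.

\section{Sufficient local time step estimates}
\label{sec:stab}
We bound $A$ by a diagonal operator, show how such a bound passes through one step of (\ref{eq:rec}), and then apply this to all levels.

\subsection{A diagonal bound from a weighted mesh decomposition}
Following \cite[Section 6.3]{GV}, consider finitely many weight functions $\omega:\T\to[0,1]$ and symmetric bilinear forms $a_\omega$ such that
\[
\sum_\omega\omega_e=1\quad(e\in\T),\qquad \sum_\omega a_\omega(v,w)=(Av,w),
\]
where $a_\omega$ involves only the elements with $\omega_e>0$. Let $\lambda_\omega$ be the smallest nonnegative number with
\[
a_\omega(v,v)\le\lambda_\omega\sum_e\omega_e\|P_ev\|^2,\qquad v\in V.
\]
It is found from an eigenvalue problem on the support of $\omega$. In Example \ref{ex:dg}, one can take one submesh for each vertex and share every element integral and face integral equally among its vertices, as in \cite{GV}. In Example \ref{ex:ml}, one can take the cell stiffness forms, with $\omega_e$ the share of the cell in the lumped mass of node $e$.

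\begin{lem}
\label{lem:major}
The diagonal operator with entries $\Lambda_e:=\sum_\omega\omega_e\lambda_\omega$ satisfies $A\le\Lambda$.
\end{lem}

\begin{proof}
We have $(Av,v)=\sum_\omega a_\omega(v,v)\le\sum_e\sum_\omega\omega_e\lambda_\omega\|P_ev\|^2$.
\end{proof}

Since $\Lambda_e\le\max_\omega\lambda_\omega$, this contains the spectral radius bound of \cite{GV}. From now on, $\Lambda$ may be any diagonal operator with $A\le\Lambda$.

\subsection{Passing the bound through one level}
If $0\le x\le d$, then $0\le x-x^2/d\le d/4$. The next lemma localizes this inequality. Its point is that the effect of the interface is confined to one layer of elements.

\begin{lem}
\label{lem:key}
Let $B$ be self-adjoint and $D$ diagonal and positive, with $0\le B\le D$. Let $\{\mathcal C,\mathcal B,\mathcal I\}$ be a partition of $\T$ with $P_{\mathcal C}BP_{\mathcal I}=0$, and put $W:=(P_{\mathcal B}+P_{\mathcal I})D^{-1}$. Then
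\[
0\le B-BWB\le D\big(P_{\mathcal C}+\tfrac12P_{\mathcal B}+\tfrac14P_{\mathcal I}\big).
\]
\end{lem}

\begin{proof}
We have $\|B^{1/2}WB^{1/2}\|=\|W^{1/2}BW^{1/2}\|\le1$, and therefore
\[
B-BWB=B^{1/2}(I-B^{1/2}WB^{1/2})B^{1/2}\ge0 .
\]
For the upper bound, write $v=c+b+i$ according to the partition, and put $g:=b+i$. Expanding $\|W^{1/2}Bv-\frac12D^{1/2}g\|^2\ge0$ gives
\[
(WBv,Bv)\ge(Bv,g)-\tfrac14(Dg,g).
\]
Hence
\begin{equation}
((B-BWB)v,v)\le(Bv,c)+\tfrac14(Db,b)+\tfrac14(Di,i).
\label{eq:key1}
\end{equation}
We now apply $B\le D$ to the restriction of $v$ with weights $1$, $\frac12$, $0$ on $\mathcal C$, $\mathcal B$, $\mathcal I$. Since $(Bi,c)=0$ and $B\ge0$,
\[
(Bv,c)=\big(B(c+\tfrac12b),c+\tfrac12b\big)-\tfrac14(Bb,b)\le(Dc,c)+\tfrac14(Db,b).
\]
Inserting this in (\ref{eq:key1}) completes the proof.
\end{proof}

\subsection{Stability for any number of levels}
For $l=0,\dots,L$, define the positive diagonal operators
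\[
S_l(e):=\begin{cases}
\sigma_e^{-1}\tau_{k(e)}^{-2} & k(e)\le l,\\
\tau_l^{-2} & k(e)>l.
\end{cases}
\]
Then $W_l=P_l(\gamma_lS_l)^{-1}$. Elements of level $0$ are not border elements, so $S_0=\tau^{-2}I$.

\begin{thm}
\label{thm:stab}
Let $0\le A\le\Lambda$, let $k$ be a level function, and let $\gamma\in(0,4]$. If
\begin{equation}
\sigma_e\,\tau_{k(e)}^2\,\Lambda_e\le\gamma,\qquad e\in\T,
\label{eq:cfl}
\end{equation}
then
\begin{equation}
0\le A_l\le\gamma_{l+1}S_l,\qquad l=0,\dots,L.
\label{eq:ind}
\end{equation}
In particular, $0\le\tau^2A_0\le4-\delta/2$. For $f=0$, the method conserves the nonnegative energy
\[
E^n:=\tfrac12\big((I-\tfrac14\tau^2A_0)v^n,v^n\big)+\tfrac12(A_0m^n,m^n),
\]
where $v^n:=(u^{n+1}-u^n)/\tau$ and $m^n:=(u^{n+1}+u^n)/2$.
\end{thm}

\begin{proof}
For $l=L$, we have $A_L=A\le\Lambda\le\gamma S_L\le\gamma_{L+1}S_L$ by (\ref{eq:cfl}).

Assume (\ref{eq:ind}) for some $l\ge1$. Let $\mathcal C:=\T\setminus\T_l$, let $\mathcal B$ be the set of border elements of level $l$, and let $\mathcal I:=\T_l\setminus\mathcal B$. By (\ref{eq:lip}), no element of $\mathcal C$ has a neighbor in $\T_{l+1}$. As $Y_l$ is supported on $\T_{l+1}$, it follows that $P_{\mathcal C}AY_l=0$, so $P_{\mathcal C}A_l=P_{\mathcal C}A$. An element of $\T_l$ with a neighbor in $\mathcal C$ belongs to $\mathcal B$, again by (\ref{eq:lip}). Therefore $P_{\mathcal C}A_lP_{\mathcal I}=0$.

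Since $\gamma_{l+1}\le\gamma_l$, Lemma \ref{lem:key} applies with $B=A_l$, $D=\gamma_lS_l$, and $W=W_l$. Together with (\ref{eq:rec}) it gives
\[
0\le A_{l-1}\le\gamma_lS_l\big(P_{\mathcal C}+\tfrac12P_{\mathcal B}+\tfrac14P_{\mathcal I}\big).
\]
On $\mathcal C$ we have $S_l=S_{l-1}$. On $\mathcal B$ we have $S_l=\frac12\tau_l^{-2}$, and on $\mathcal I$ we have $S_l=\tau_l^{-2}$. On both sets the right-hand side thus equals $\frac14\gamma_l\tau_l^{-2}=\gamma_lS_{l-1}$. This proves (\ref{eq:ind}) for $l-1$.

For $l=0$ we obtain $0\le\tau^2A_0\le\gamma_1=4-\delta/2$, so $E^n\ge0$. Also, $2E^n=\|v^n\|^2+(A_0u^{n+1},u^n)$. Taking the inner product of (\ref{eq:scheme2}) with $u^{n+1}-u^{n-1}$ gives $E^n=E^{n-1}$ when $f=0$.
\end{proof}

\begin{rem}
The operator $I-A_lW_l$ is a Jacobi step with a diagonal majorant, as used for multigrid smoothers \cite{BFKY}. For $\gamma=4$, Theorem \ref{thm:stab} excludes exponential growth but allows linear growth, just as for the leapfrog scheme at its limit. For $\gamma<4$, uniform bounds follow from Lemma \ref{lem:lf}.
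\end{rem}

\subsection{Choosing the levels}
Condition (\ref{eq:cfl}) can be met for every $\tau>0$. Let $k_*(e)$ be the smallest integer $l\ge0$ with $\tau_l^2\Lambda_e\le\gamma$, and put
\begin{equation}
k(e):=\max_{e'\in\T}\Big(k_*(e')-\max\{\dist(e,e')-1,\,0\}\Big).
\label{eq:levels}
\end{equation}
We compare the resulting cost with the ideal number of substeps
\[
n_e:=\max\{1,\tau\sqrt{\Lambda_e/\gamma}\}.
\]

\begin{lem}
\label{lem:levels}
The function (\ref{eq:levels}) satisfies (\ref{eq:lip}) and (\ref{eq:cfl}). Suppose that, for some $G\ge1$, one of the following holds:
\begin{enumerate}[(a)]
\item $\Lambda_{e'}\le G^24^{\dist(e,e')}\Lambda_e$ for all $e,e'$;
\item $\sum_e2^{-\dist(e,e')}\le G$ for all $e'$.
\end{enumerate}
Then $\sum_e2^{k(e)}\le4G\sum_en_e$.
\end{lem}

\begin{proof}
Each function in the maximum satisfies (\ref{eq:lip}), so $k$ does, and $k\ge k_*$. If $e$ has a neighbor $e'$ with $k(e')<k(e)$, then $k(e)>k(e')\ge k_*(e)$. Hence $\tau_{k(e)}^2\Lambda_e\le\gamma/4$ on border elements, and (\ref{eq:cfl}) follows.

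From $2^{k_*(e)}\le2n_e$ we obtain $2^{k(e)}\le4\max_{e'}2^{-\dist(e,e')}n_{e'}$. In case (a) this is at most $4Gn_e$. In case (b), bound the maximum by the sum over $e'$, and then sum over $e$.
\end{proof}

\begin{rem}
Case (a) covers graded meshes on which $\Lambda_e^{-1/2}$ is comparable to a mesh size function that changes by at most a factor two between neighbors. For bisection meshes, such functions are constructed in \cite{DST}. Case (b) places no restriction on the element sizes. It holds whenever the number of elements within distance $j$ of a given one grows polynomially in $j$, and so it covers slivers and isolated tiny cells.
\end{rem}

With stability established, we can study the accuracy of the method.

\section{Error estimates}
\label{sec:err}
Throughout this section we assume the hypotheses of Theorem \ref{thm:stab} with $\gamma<4$.

\subsection{Comparing $A_0$ with $A$}
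For invertible $A$, the next lemma states that $A_0^{-1}=A^{-1}+N$ with $\|N\|=O(\tau^2)$. A comparison of inverses also underlies the two-level analysis in \cite{GMS21}. Here the contributions of the levels form a geometric series.

\begin{lem}
\label{lem:N}
There is a self-adjoint operator $N$ with $0\le N\le4\tau^2/\delta$ such that
\begin{equation}
\Psi(I+AN)=I,\qquad Y=N\Psi .
\label{eq:N}
\end{equation}
Moreover, $\Psi=I-A_0N$, $\|\Psi\|\le1+16/\delta$, $0\le Y\le N$, and
\begin{equation}
|\Psi^*v|_A^2\le(A_0v,v),\qquad |Yv|_A^2\le(Nv,v),\qquad v\in V.
\label{eq:post}
\end{equation}
\end{lem}

\begin{proof}
Let $1\le l\le L$. By (\ref{eq:ind}), and since $S_l\ge\frac12\tau_l^{-2}$ on $\T_l$,
\[
P_l(\gamma_lS_l-A_l)P_l\ge(\gamma_l-\gamma_{l+1})\tfrac12\tau_l^{-2}P_l=2^{l-2}\delta\,\tau^{-2}P_l .
\]
Let $Z_l$ be the inverse of the left-hand side on the range of $P_l$, extended by zero. Then $0\le Z_l\le2^{2-l}\tau^2/\delta$. Multiplying $Z_l(\gamma_lS_l-A_l)P_l=P_l$ by $W_l$ on the right gives
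\begin{equation}
Z_l(I-A_lW_l)=W_l .
\label{eq:Z}
\end{equation}
Consequently, $(I+A_lZ_l)(I-A_lW_l)=I$, so these two factors are inverse to each other.

Put $N_l:=\sum_{j>l}Z_j$ and $N:=N_0$, so that $0\le N\le4\tau^2/\delta$. We claim that $\Psi_l(I+AN_l)=I$ and $Y_l=N_l\Psi_l$. This is clear for $l=L$. If it holds for $l$, then $N_lA_l=Y_lA$, and (\ref{eq:rec}) and (\ref{eq:Z}) give
\begin{align*}
\Psi_{l-1}(I+AN_l+AZ_l)&=(I-A_lW_l)(I+A_lZ_l)=I,\\
(N_l+Z_l)\Psi_{l-1}&=Y_l-Y_lAW_l\Psi_l+W_l\Psi_l=Y_{l-1}.
\end{align*}
This proves the claim, and hence (\ref{eq:N}).

The first identity in (\ref{eq:N}) reads $\Psi=I-A_0N$, and $\|A_0\|\le4\tau^{-2}$ gives the bound on $\|\Psi\|$. The second then gives $Y=N-NA_0N\le N$. Finally,
\[
\Psi A\Psi^*=\Psi A_0=A_0-A_0NA_0\le A_0,\qquad Y-YAY=Y\Psi=\Psi^*N\Psi\ge0,
\]
where we used $Y=Y^*=\Psi^*N$. These two relations imply (\ref{eq:post}).
\end{proof}

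\begin{rem}
By (\ref{eq:N}), $A_0=A^{1/2}(I+A^{1/2}NA^{1/2})^{-1}A^{1/2}$. The eigenvalues, in increasing order, therefore satisfy
\[
\frac{\lambda_j(A)}{1+4\tau^2\lambda_j(A)/\delta}\le\lambda_j(A_0)\le\lambda_j(A).
\]
Thus the substeps create no spurious low frequencies, and $\ker A_0=\ker A$.
\end{rem}

\subsection{Second order convergence}
We compare the discrete solution with a function $z$ that satisfies (\ref{eq:model}) up to a defect $r$. For the semidiscrete solution $r=0$, and for an elliptic projection $r$ accounts for the spatial error.

\begin{thm}
\label{thm:err}
Let $z\in C^4([0,T];V)$, let $r:=z''+Az-f$ be bounded, and put $\varepsilon^n:=u^n-z(t_n)$ and
\[
\eta:=\tau^{-1}\|\varepsilon^1-\varepsilon^0\|+\tau^2|z|_4+|r|_0 .
\]
Then, for $\tau\le t_n\le T$,
\begin{align}
\|u^n-z(t_n)\|+\|\tilde u^n-z(t_n)\|&\le C\big(\|\varepsilon^0\|+\eta\big),\label{eq:L2}\\
|\tilde u^n-z(t_n)|_A+\Big\|\frac{u^n-u^{n-1}}{\tau}-z'\big(t_n-\tfrac\tau2\big)\Big\|&\le C\big(|\varepsilon^0|_A+\tau\|z''(0)\|+\eta\big),\label{eq:H1}
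\end{align}
where $C$ depends only on $\gamma$ and $T$.
\end{thm}

\begin{proof}
Put $\bar z:=z-Nz''$ and $d^n:=u^n-\bar z(t_n)$. We have
\begin{equation}
f-A\bar z=(I+AN)z''-r,
\label{eq:res}
\end{equation}
so $\Psi(f-A\bar z)=z''-\Psi r$ by (\ref{eq:N}). Subtracting $\partial^2\bar z+A_0\bar z$ from both sides of (\ref{eq:scheme2}) yields
\[
\partial^2d^n+A_0d^n=g^n,\qquad g:=(z''-\partial^2z)+N\partial^2z''-\Psi r .
\]
By Taylor's theorem and Lemma \ref{lem:N}, $\|g^n\|\le C\eta$. Since $d^n=\varepsilon^n+Nz''(t_n)$ and $A_0\le A$, the initial values satisfy
\[
\|d^0\|\le\|\varepsilon^0\|+C\eta,\qquad \tau^{-1}\|d^1-d^0\|\le C\eta,\qquad \|A_0^{1/2}d^0\|\le|\varepsilon^0|_A+\frac{8\tau}{\delta}\|z''(0)\| .
\]
Apply Lemma \ref{lem:lf} with $B=A_0$ and $\beta^2=\delta/8$. It bounds $\|d^n\|$ by the right-hand side of (\ref{eq:L2}). It also bounds $\|A_0^{1/2}d^n\|$ and $\tau^{-1}\|d^n-d^{n-1}\|$ by the right-hand side of (\ref{eq:H1}). The estimates for $u^n$ and its difference quotient follow from $u^n=z(t_n)+d^n-Nz''(t_n)$ and Taylor's theorem.

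For $\tilde u^n$, we use (\ref{eq:res}) and $Y(I+AN)=N$ to obtain
\[
\tilde u^n=\bar z(t_n)+Y(f-A\bar z)(t_n)+(I-YA)d^n=z(t_n)-Yr(t_n)+\Psi^*d^n .
\]
The remaining estimates now follow from (\ref{eq:post}) and the bounds on $\Psi$, $Y$, and $N$.
\end{proof}

\begin{rem}
\label{rem:start}
The term $\tau\|z''(0)\|$ vanishes for a system that starts smoothly from rest. In general it is removed by applying the method to $z-\frac12t^2z''(0)$, with source $f-z''(0)-\frac12t^2Az''(0)$, and adding the polynomial back afterwards. This leaves $r$ unchanged.
\end{rem}

We can now estimate the fully discrete error. In the setting of Example \ref{ex:dg}, let $A$ be invertible, and let $R_h:=A^{-1}\Pi\mathcal L$. Thus $R_hv$ is the SIPDG solution of the static problem whose exact solution is $v$.

\begin{thm}
\label{thm:full}
Let the exact solution $U$ be of class $C^4$ on $[0,T]$ with values in the domain of $\mathcal L$. Start the method with $u^0=R_hU(0)$ and $u^1=R_h(U+\tau U'+\frac12\tau^2U'')(0)$, and treat the initial acceleration $R_hU''(0)$ as in Remark \ref{rem:start}. Then, for $\tau\le t_n\le T$,
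\[
\|\tilde u^n-R_hU(t_n)\|+|\tilde u^n-R_hU(t_n)|_A\le C\big(\tau^2|R_hU|_4+|U''-R_hU''|_0\big),
\]
where $C$ depends only on $\gamma$ and $T$.
\end{thm}

\begin{proof}
For $z=R_hU$ we have $Az=\Pi\mathcal LU=f-\Pi U''$, so $r=\Pi(R_hU''-U'')$. Also, $\varepsilon^0=0$ and $\|\varepsilon^1\|\le\tau^3|z|_3/6$. Now apply Theorem \ref{thm:err} and Remark \ref{rem:start}.
\end{proof}

Suppose, for instance, that a family of graded meshes gives static errors $O(h^{p+1})$ in $L^2$ and $O(h^p)$ in the energy norm for $U$ and its time derivatives. Then $\tilde u^n$ has errors $O(\tau^2+h^{p+1})$ and $O(\tau^2+h^p)$, however small the smallest element is.

\subsection{Arbitrary order}
Higher order in time can be obtained from the same scheme by the defect correction principle \cite{St}. Fix $q\ge1$. The central difference quotient of order $2q$ for the second derivative has the form
\[
D_q=\sum_{j=1}^qc_j\tau^{2j-2}(\partial^2)^j,\qquad c_1=1,\quad c_2=-\tfrac1{12},\quad\dots
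\]
We consider sequences indexed by $n\in\mathbb Z$ that vanish for all sufficiently negative $n$. On such sequences $\partial^2+A_0$ has an inverse $K$, which is computed by forward stepping, and $K\Psi g$ is the result of (\ref{eq:scheme}) with source $g$. Put $u_{[0]}:=0$ and
\begin{equation}
u_{[j+1]}:=u_{[j]}+K\Psi\big(f-(D_q+A)u_{[j]}\big),\qquad j=0,\dots,q-1 .
\label{eq:dc}
\end{equation}
Each sweep is one explicit run of the method, with the same levels and time steps.

\begin{thm}
\label{thm:high}
Let $q^2\tau\le1$. Let $z\in C^{6q-2}$ and $r=z''+Az-f\in C^{4q-4}$ be defined on $(-\infty,T+1]$ and vanish for $t\le0$. Then
\[
\|u_{[q]}^n-z(t_n)\|\le C\big(\tau^{2q}|z|_{6q-2}+|r|_{4q-4}\big),\qquad t_n\le T,
\]
where $C$ depends only on $q$, $\gamma$, and $T$.
\end{thm}

\begin{proof}
Put $g:=(D_q+A)z-f=r+(D_qz-z'')$ and $Q:=I-K\Psi(D_q+A)$. By (\ref{eq:dc}), $u_{[j+1]}-z=Q(u_{[j]}-z)-K\Psi g$, and so
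\begin{equation}
u_{[q]}-z=-Q^qz-\sum_{j=0}^{q-1}Q^jK\Psi g .
\label{eq:dcerr}
\end{equation}
Using $\Psi A=A_0$, $I-\Psi=A_0N$, and $KA_0=I-K\partial^2$, we find
\begin{equation}
Q=K(\partial^2-\Psi D_q)=N\partial^2-KN(\partial^2)^2-K\Psi(D_q-\partial^2).
\label{eq:Q}
\end{equation}
An application of $Q$ or $D_q$ looks at most $q$ steps ahead, and extends the support at most $q$ steps back. Hence all sequences in (\ref{eq:dcerr}) vanish for $t_n<-1$, and their values for $t_n\le T$ involve only times up to $T+1$.

Let $[v]_{m,n}$ be the largest norm of the backward difference quotients of $v$ of orders $0,\dots,m$ at indices up to $n$. The operator $K$ commutes with shifts, so Lemma \ref{lem:lf} gives $[Kv]_{m,n}\le C[v]_{m,n-1}$ on this time range. Furthermore, $D_q-\partial^2$ equals $\tau^2(\partial^2)^2$ times a fixed polynomial in $\tau^2\partial^2$, and $\tau^2\partial^2$ has coefficients $1,-2,1$. By (\ref{eq:Q}) and Lemma \ref{lem:N},
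\[
[Qv]_{m,n}\le C\tau^2[v]_{m+4,n+q}.
\]
Finally, Taylor's theorem gives $[g]_{m,n}\le|r|_m+C\tau^{2q}|z|_{m+2q+2}$ for $m\le4q-4$. Inserting these bounds in (\ref{eq:dcerr}) completes the proof.
\end{proof}

Taking $z=R_hU$ gives the fully discrete $L^2$ estimate as before. Smooth solutions that do not start from rest are reduced to this case by subtracting a Taylor polynomial in time.

\section{Sharpness of the estimates}
\label{sec:sharp}
We give three exact examples. They show that the factor $\sigma_e$ cannot be dropped from the weights, and that neither constant in (\ref{eq:cfl}) can be increased.

\subsection{The unmodified weights}
Let $L=1$, $\tau=1$, and $W_1=\frac14\tau_1^2P_1=\frac1{16}P_1$, as in \cite{DG09}. If $Av=8v$ and $\|v\|=1$, then
\[
(A_0v,v)=8-4\|P_1v\|^2 .
\]
This exceeds $4$ whenever $v$ is nonzero on some coarse element, and the scheme then has exponentially growing solutions. For a concrete case, take three one-dimensional spaces $V_e$ with levels $0,1,1$, a small $\epsilon>0$, and
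\[
A=\begin{pmatrix}\epsilon&\epsilon&0\\ \epsilon&3\epsilon&\epsilon\\ 0&\epsilon&a\end{pmatrix},
\]
where $a<8$ is chosen so that the largest eigenvalue is $8$. Every eigenvector of this tridiagonal matrix has a nonzero first entry, so the unmodified scheme is unstable. Yet $0\le A\le\Lambda=\operatorname{diag}(2\epsilon,5\epsilon,a+\epsilon)$, and (\ref{eq:cfl}) holds with $\gamma=3$. With the weights (\ref{eq:W}), the scheme is therefore stable.

\subsection{The constant on border elements}
Take two one-dimensional spaces $V_e$ with levels $0$ and $1$, and let $\tau=1$ and $\Lambda=\operatorname{diag}(4,\lambda)$ with $\lambda>0$. For $0<s<1$, put $x=(2\sqrt{1-s},\sqrt{\lambda s})^t$ and $A=xx^t$. Then $0\le A\le\Lambda$. With any weight $w$ on the fine element, $A_0=(1-w\lambda s)A$ has the eigenvalue
\[
\mu(s)=(1-w\lambda s)\big(4+(\lambda-4)s\big).
\]
Suppose that $0\le\mu(s)\le4$ for all $s$. Letting $s\to1$ gives $w\lambda\le1$. Since $\mu(0)=4$, we also need $\mu'(0)=\lambda-4-4w\lambda\le0$. Hence $\lambda\le8$, which is exactly (\ref{eq:cfl}) with $\gamma=4$ and $\sigma_e=2$. If the coarse elements keep their full time step, no weight determined by $\Lambda$ can thus allow a weaker condition on the border elements.

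\subsection{The constant on the other elements}
If all elements have level $k$, then $A_0=\pi(A)$ for a polynomial $\pi$ of degree $2^k$ with $\pi(0)=0$ and $\pi'(0)=1$. Let $\pi$ be any polynomial with these properties such that $0\le\tau^2\pi\le4$ on $[0,\lambda]$. Markov's inequality, applied to $\tau^2\pi-2$, gives $\tau^2\le4\cdot4^k/\lambda$, that is, $\tau_k^2\lambda\le4$. The constant $4$ is therefore optimal for the number of evaluations in Lemma \ref{lem:cost}.

\section{Conclusion}
\label{sec:concl}
Theorem \ref{thm:stab} gives a fully explicit and conservative multilevel method that is stable whenever each element satisfies its own time step condition. The condition is computed from a weighted mesh decomposition, does not involve the number of levels, and has optimal constants. By Lemma \ref{lem:cost}, each element costs at most twice as many stiffness evaluations as its own time step requires. With any positive margin, Theorems \ref{thm:err} and \ref{thm:full} give second order convergence in $L^2$ and in the energy norm, and Theorem \ref{thm:high} gives any even order in $L^2$, again uniformly in the number of levels.

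Some restrictions remain. The levels of neighbors must differ by at most one, which raises the cost by at most a constant factor in the two situations of Lemma \ref{lem:levels}. The higher order version is not conservative and requires more smoothness in time. Absorbing boundary conditions are not covered, and no numerical experiments are reported here.

\begin{thebibliography}{99}
\bibitem{BFKY} A.~H. Baker, R.~D. Falgout, T.~V. Kolev, and U.~M. Yang. Multigrid smoothers for ultraparallel computing. \emph{SIAM J. Sci. Comput.}, 33, 2011.
\bibitem{CH22} C.~Carle and M.~Hochbruck. Error analysis of multirate leapfrog-type methods for second-order semilinear ODEs. \emph{SIAM J. Numer. Anal.}, 60, 2022.
\bibitem{CH24} C.~Carle and M.~Hochbruck. Error analysis of second-order local time integration methods for discontinuous Galerkin discretizations of linear wave equations. \emph{Math. Comp.}, 93, 2024.
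\bibitem{CI} J.~Chabassier and S.~Imperiale. Construction and convergence analysis of conservative second order local time discretisation for linear wave equations. \emph{ESAIM Math. Model. Numer. Anal.}, 55, 2021.
\bibitem{CFJ} F.~Collino, T.~Fouquet, and P.~Joly. A conservative space-time mesh refinement method for the 1-D wave equation. Part I: Construction. \emph{Numer. Math.}, 95, 2003.
\bibitem{DG09} J.~Diaz and M.~J. Grote. Energy conserving explicit local time stepping for second-order wave equations. \emph{SIAM J. Sci. Comput.}, 31, 2009.
\bibitem{DG15} J.~Diaz and M.~J. Grote. Multi-level explicit local time-stepping methods for second-order wave equations. \emph{Comput. Methods Appl. Mech. Engrg.}, 291, 2015.
\bibitem{DST} L.~Diening, J.~Storn, and T.~Tscherpel. Grading of triangulations generated by bisection. Preprint, 2023.
\bibitem{FR} R.~S. Falk and G.~R. Richter. Explicit finite element methods for symmetric hyperbolic equations. \emph{SIAM J. Numer. Anal.}, 36, 1999.
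\bibitem{GV} S.~Geevers and J.~J.~W. van der Vegt. Sharp penalty term and time step bounds for the interior penalty discontinuous Galerkin method for linear hyperbolic problems. arXiv:1706.02977, 2017.
\bibitem{GMeS} M.~J. Grote, M.~Mehlin, and S.~A. Sauter. Convergence analysis of energy conserving explicit local time-stepping methods for the wave equation. \emph{SIAM J. Numer. Anal.}, 56, 2018.
\bibitem{GMS21} M.~J. Grote, S.~Michel, and S.~A. Sauter. Stabilized leapfrog based local time-stepping method for the wave equation. \emph{Math. Comp.}, 90, 2021.
\bibitem{GMS24} M.~J. Grote, S.~Michel, and S.~A. Sauter. Explicit local time-stepping for the inhomogeneous wave equation with optimal convergence. Preprint, 2024.
\bibitem{IT} B.~M. Irons and G.~Treharne. A bound theorem in eigenvalues and its practical applications. In \emph{Proc. Third Conference on Matrix Methods in Structural Mechanics}, 1971.
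\bibitem{MR} P.~Monk and G.~R. Richter. A discontinuous Galerkin method for linear symmetric hyperbolic systems in inhomogeneous media. \emph{J. Sci. Comput.}, 22--23, 2005.
\bibitem{RGPS} M.~Rietmann, M.~J. Grote, D.~Peter, and O.~Schenk. Newmark local time stepping on high-performance computing architectures. \emph{J. Comput. Phys.}, 334, 2017.
\bibitem{St} H.~J. Stetter. The defect correction principle and discretization methods. \emph{Numer. Math.}, 29, 1978.
\end{thebibliography}

\appendix
\section{The leapfrog recurrence}
The following estimates are standard. We include a proof to make the constants explicit.

\begin{lem}
\label{lem:lf}
Let $B$ be self-adjoint with $0\le\tau^2B\le4(1-\beta^2)$, where $0<\beta\le1$. Let $\partial^2d^n+Bd^n=g^n$ for $n\ge1$, and put
\[
b_n:=\tau^{-1}\|d^1-d^0\|+\tau\sum_{j=1}^{n-1}\|g^j\| .
\]
Then, for $n\ge1$,
\begin{align*}
\|d^n\|&\le\beta^{-1}\|d^0\|+t_nb_n,\\
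\max\big\{\|B^{1/2}d^n\|,\ \tau^{-1}\|d^n-d^{n-1}\|\big\}&\le\beta^{-1}\big(\|B^{1/2}d^0\|+b_n\big).
\end{align*}
\end{lem}

\begin{proof}
Write $\tau^2B=4\sin^2(\Theta/2)$, where $\Theta$ is self-adjoint with spectrum in $[0,\pi)$. Then $\cos(\Theta/2)\ge\beta$. The operators
\[
X_n:=\frac{\cos((n-\frac12)\Theta)}{\cos(\Theta/2)},\qquad H_n:=\frac{\sin(n\Theta)}{\sin\Theta},
\]
with $H_n=n$ on the kernel of $\Theta$, solve the homogeneous recurrence. They satisfy $X_0=X_1=H_1=I$ and $H_0=0$. Therefore
\[
d^n=X_nd^0+H_n(d^1-d^0)+\tau^2\sum_{j=1}^{n-1}H_{n-j}g^j .
\]
The estimates follow from $\|X_n\|\le\beta^{-1}$, $\|H_n\|\le n$, and the identities
\[
\tau B^{1/2}H_n=\frac{\sin(n\Theta)}{\cos(\Theta/2)},\qquad H_n-H_{n-1}=X_n,\qquad X_n-X_{n-1}=-\tau^2BH_{n-1}.\qedhere
\]
\end{proof}

\end{document}
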